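\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{notations}[lemma]{Notations}

\numberwithin{equation}{section}

\begin{document}

\title[Lengths of perfect sequences]
{Lengths of perfect sequences over the third, fifth and ninth
roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A periodic sequence of roots of unity is perfect if it is orthogonal
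to its nontrivial shifts. For an odd prime $p$, perfect sequences of
$p$-th roots of unity are conjectured to exist only in the lengths
$1$, $p$ and $p^2$. We prove this for $p=3$ in all lengths not
divisible by $27$, and for $p=5$ in all lengths not divisible by $25$.
No condition is imposed on the other prime divisors of the length.
There is a similar result for ninth roots of unity, and the lengths
$pq^t$ are excluded for every odd $p$ and every prime $q\neq p$.
The proof combines the alternating product of character values from
the recent solution of the circulant Hadamard conjecture with a bound
on the $p$-adic position of the zeros of certain polynomials.
The conjecture in full remains open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}\label{c1}

\noindent
Circulant matrices with orthogonal rows and with roots of unity as
entries occur in signal design and in the theory of relative
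difference sets (see e.g.\ \cite{Mo96}, \cite{MN09}). Their first rows
are the sequences in the following definition.

\begin{definition}\label{t1.1}
Let $K,n\in\Z_{\geq 1}$, and let $\mu_K\subset\C$ be the group of
$K$-th roots of unity.

\medskip
(a) A sequence $(a_j)_{j\in\Z/n\Z}$ with $a_j\in\mu_K$ is a
{\it perfect sequence of length $n$ over $\mu_K$} if
\begin{equation}\label{1.1}
\sum_{j\in\Z/n\Z}a_{j+t}\,\overline{a_j}=0
\qquad\textup{for all }t\in\Z/n\Z-\{0\}.
\end{equation}

(b) A prime $\ell$ which does not divide $M\in\Z_{\geq1}$ is
{\it self-conjugate modulo $M$} if some power of $\ell$ is congruent
to $-1$ modulo $M$.
\end{definition}

For $K=2$ the only lengths are $1$ and $4$. This is the circulant
Hadamard conjecture, which was proved in \cite{OA26}. For an odd prime
$K=p$ the known lengths are $1$, $p$ and $p^2$. Mow's conjecture
\cite{Mo96} predicts that there are no others. This case of it was
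studied systematically by Ma and Ng \cite{MN09}. They excluded the
lengths $p^s$ with $s\geq3$. What remains is to show that the length
has no prime divisor other than $p$. Our main result does this in the
following cases.

\begin{theorem}\label{t1.2}
Let $K>1$ be a power of an odd prime $p$. Let $n=p^sm$ with $s\geq 0$,
$p\nmid m$ and $m>1$. In each of the following three cases there is no
perfect sequence of length $n$ over $\mu_K$.
\begin{list}{}{}
\item[(I)] $K=3$ and $s\leq 2$.
\item[(II)] $K\in\{5,9\}$ and $s\leq 1$.
\item[(III)] $s\leq 1$, and $m$ has a prime divisor $q$ such that all
other prime divisors of $m$ are self-conjugate modulo $Kq$.
\end{list}
\end{theorem}

The cases (I) and (II) are treated in section \ref{c4}, and case (III)
in section \ref{c5}. The next corollary is also proved in section
\ref{c4}. In it, a {\it Barker sequence} is a finite sequence
$(a_0,\dots,a_{n-1})$ with
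$|\sum_{j=0}^{n-1-t}a_{j+t}\overline{a_j}|\leq1$ for $0<t<n$.

\begin{corollary}\label{t1.3}
(a) Suppose $27\nmid n$. A perfect sequence of length $n$ over $\mu_3$
exists if and only if $n\in\{1,3,9\}$.

(b) Suppose $25\nmid n$. A perfect sequence of length $n$ over $\mu_5$
exists if and only if $n\in\{1,5\}$.

(c) Suppose $9\nmid n$. A perfect sequence of length $n$ over $\mu_9$
exists if and only if $n\in\{1,3\}$.

(d) If the length of a Barker sequence over $\mu_3$ is divisible by
$3$ and not by $27$, then it is $3$ or $9$.
\end{corollary}

\begin{remarks}\label{t1.4}
(i) In the cases (I) and (II), $m$ is any integer greater than $1$ and
prime to $p$. In particular, the conjecture holds for $p=3$ in all
cube-free lengths.

(ii) Theorem \ref{t1.2} does not prove the whole conjecture. It says
nothing if $p=3$ and $27\,|\,n$, or if $p\geq5$ and $p^2\,|\,n$. For
$p\geq7$ it needs the hypothesis in (III). Remark \ref{t4.2} shows
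where the argument stops.

(iii) A sum of $p$-th roots of unity vanishes exactly if each of them
occurs equally often. So $(e^{2\pi i f(j)/p})_j$ is perfect exactly if
the function $f:\Z/n\Z\to\Z/p\Z$ is perfect nonlinear. For $n>1$ this
means that the graph of $f$ is a relative difference set with
parameters $(n,p,n,n/p)$ in $\Z/n\Z\times\Z/p\Z$, relative to the
second factor. Thus the parts (a) and (b) of corollary \ref{t1.3}
apply to these objects as well.
\end{remarks}

\begin{examples}\label{t1.5}
(i) Let $p$ be an odd prime and $\omega=e^{2\pi i/p}$. The sequence
$a_j=\omega^{j^2}$ is perfect of length $p$. The sequence
$a_{pj+k}=\omega^{jk}$ with $0\leq j,k<p$ is perfect of length $p^2$
\cite{He61}.

(ii) The hypothesis on $m$ in (III) is automatic if $m$ is a prime
power. So no length $pq^t$ with $t\geq1$ and a prime $q\neq p$ occurs
over $\mu_K$.

(iii) Let $u>1$ be a product of arbitrarily many primes congruent to
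$1$ modulo $3$. None of them is self-conjugate modulo a multiple of
$3$, and $3u^2$ and $9u^2$ are norms from $\Z[e^{2\pi i/3}]$. Case (I)
excludes both lengths over $\mu_3$.
\end{examples}

The earlier results known to us all require information about the
primes which divide $m$. Ma and Ng \cite{MN09} excluded the lengths
$2p^s$, the lengths $pq$ for primes $q>p$, and further lengths under
self-conjugacy assumptions. Obstructions from norm equations, ideal
decompositions and class groups were given in \cite{WYZ14},
\cite{LF16} and \cite{Lv16}. Necessary conditions for general
alphabets are in \cite{Do19}. Field descent \cite{Sc99} gives bounds
which depend on the multiplicative orders of the prime divisors of $n$
modulo powers of one another.

The work closest to ours is \cite{OA26}, which treats $K=2$. We take
from it the idea of forming an alternating product of character values
over the subsets of a set of primes, and the argument that this
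product is a root of unity. Quotients of two character values had been
used in a related way by Turyn \cite{Tu65}. The final step in
\cite{OA26} rests on the fact that the relevant character values are
$2$ times a unit at the primes above $2$. For $K=3$ and $s=2$, and for
$K\in\{5,9\}$, the valuations at $p$ are not fixed by the
corresponding divisibility. The new ingredient here is lemma
\ref{t2.3}, which works without knowing them.

\medskip
Section \ref{c2} locates the zeros of a polynomial which divides a
constant modulo $X^N-1$, and puts such polynomials, after
normalization, into a group $U_\delta$. Section \ref{c3} attaches
polynomials $h_S$ to a perfect sequence and proves a multiplicative
relation between them. Section \ref{c4} shows in the cases (I) and
(II) that all but one of the normalized $h_S$ lie in $U_\delta$, and
that the remaining one does not. This contradicts the relation.
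Section \ref{c5} treats case (III), where the relation has only two
factors.

\begin{notations}\label{t1.6}
$\Qb$ is the algebraic closure of $\Q$ in $\C$, and $\varphi$ is
Euler's function. For a prime $\ell$, a {\it valuation over $\ell$} is
a valuation $v:\Qb\to\Q\cup\{\infty\}$ with $v(\ell)=1$. Its valuation
ring is $\OO_v$. We write $a\equiv b \bmod v$ if $v(a-b)>0$.

We use four standard facts (see e.g.\ \cite[Ch.\ 1, 2]{Wa82}). In
them, $v$ is a valuation over $\ell$.
\begin{list}{}{}
\item[(F1)] If a root of unity $\lambda$ has order $\ell^j>1$, then
$v(1-\lambda)=1/\varphi(\ell^j)$. If its order is not a power of
$\ell$, then $v(1-\lambda)=0$.
\item[(F2)] The field $\Q(\mu_{\ell^j})$ has only one prime above
$\ell$. So $v(\overline z)=v(z)$ for all $z$ in this field.
\item[(F3)] If $\ell$ is self-conjugate modulo $M$, then
$v(\overline z)=v(z)$ for all $z\in\Q(\mu_M)$.
\item[(F4)] (Kronecker) An algebraic integer $z$ in a cyclotomic field
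with $z\overline z=1$ is a root of unity.
\end{list}
\end{notations}

\section{Divisors of a constant modulo $X^N-1$}\label{c2}

\noindent
In this section $\ell$ is a prime, $v$ is a valuation over $\ell$, and
$N=\ell^e$ with $e\geq1$. We consider polynomials $F,G\in\OO_v[X]$ and
a constant $c\in\OO_v-\{0\}$ with
\begin{equation}\label{2.1}
F\cdot G\equiv c \mod (X^N-1).
\end{equation}
Then $F(\xi)\neq0$ for all $\xi\in\mu_N$, and
\begin{equation}\label{2.2}
\frac{F(X)}{F(1)}=\prod_{\alpha}\Bigl(1+\frac{X-1}{1-\alpha}\Bigr),
\end{equation}
where $\alpha$ runs through the zeros of $F$ in $\Qb$, with
multiplicities.

For coefficients in a cyclotomic field unramified at $\ell$, part (b)
of the next lemma is the character comparison lemma in
\cite[section 3]{OA26}. There it is proved by a descent on $e$. Here
it is deduced from part (a), and ramification plays no role.

\begin{lemma}\label{t2.1}
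Suppose \eqref{2.1}.

(a) Every zero $\alpha\in\OO_v$ of $F$ satisfies
\begin{equation}\label{2.3}
\sum_{\xi\in\mu_N}v(\alpha-\xi)\leq v(c).
\end{equation}

(b) If $v(c)\leq e$, then $F(\rho)/F(1)\equiv1\bmod v$ for all
$\rho\in\mu_\ell$.
\end{lemma}

{\bf Proof:}
(a) As $X^N-1$ is monic, $FG=c+(X^N-1)H$ with $H\in\OO_v[X]$. Putting
$X=\alpha$ gives $c=-(\alpha^N-1)H(\alpha)$. So
$v(\alpha^N-1)\leq v(c)$, which is \eqref{2.3}.

\medskip
(b) Suppose that a zero $\alpha$ of $F$ has
$v(\alpha-1)\geq1/(\ell-1)$. Then $\alpha\in\OO_v$, and (F1) gives
$v(\alpha-\xi)\geq v(1-\xi)$ for all $\xi\in\mu_N-\{1\}$. Because of
$\prod_{\xi\neq1}(1-\xi)=N$, the left hand side of \eqref{2.3} is at
least $v(\alpha-1)+e>e$. This contradicts (a).

So every zero $\alpha$ satisfies
$v(1-\alpha)<1/(\ell-1)\leq v(\rho-1)$. At $X=\rho$, each factor in
\eqref{2.2} is therefore congruent to $1$ modulo $v$.
\hfill$\Box$

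\bigskip

If $v(c)$ is small, the zeros of $F$ avoid a disc around $1$ which
contains all of $\mu_N$. We record this in a form which is preserved
under products and quotients.

\begin{definition}\label{t2.2}
Put $R_N:=\Qb[X]/(X^N-1)$. An element of $R_N$ is determined by its
values on $\mu_N$. For $\delta\in\Q$ with $0\leq\delta<1/\varphi(N)$
define
\begin{equation}\label{2.4}
U_\delta:=\Bigl\{1+\sum_{j=1}^{N-1}b_j(X-1)^j\in R_N\ \Big|\
v(b_j)\geq-j\delta\textup{ for all }j\Bigr\}.
\end{equation}
\end{definition}

\begin{lemma}\label{t2.3}
Let $\delta$ be as in definition \ref{t2.2}.

(a) $U_\delta$ is a subgroup of the unit group of $R_N$.

(b) If $f\in U_\delta$, then $f(\xi)\equiv1\bmod v$ for all
$\xi\in\mu_N$.

(c) If \eqref{2.1} holds with $v(c)\leq N\delta$, then the class of
$F/F(1)$ in $R_N$ lies in $U_\delta$.
\end{lemma}

{\bf Proof:}
Choose $\gamma\in\Qb$ with $v(\gamma)=\delta$, and put
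\[
Z:=\frac{X-1}{\gamma},\qquad z_\xi:=\frac{\xi-1}{\gamma}
\quad\textup{for }\xi\in\mu_N.
\]
By (F1), $v(z_\xi)\geq1/\varphi(N)-\delta>0$. So
\[
W:=\gamma^{-N}(X^N-1)=\prod_{\xi\in\mu_N}(Z-z_\xi)
\]
is a monic polynomial in $\OO_v[Z]$ which reduces to $Z^N$ modulo $v$.
Let $B$ be the image of the ring $\OO_v[Z]$ in $R_N$. Division by $W$
shows that $B$ is a free $\OO_v$-module with basis
$1,Z,\dots,Z^{N-1}$. Comparison with \eqref{2.4} gives
\begin{equation}\label{2.5}
U_\delta=\{f\in B\,|\,f\textup{ has the value }1\textup{ at }X=1\}.
\end{equation}

(a) By \eqref{2.5}, $U_\delta$ is closed under products. Let
$f\in U_\delta$. Modulo $v$, the matrix of the multiplication by $f$
in the basis above is triangular with diagonal entries $1$, because
$W$ reduces to $Z^N$. So its determinant is a unit of $\OO_v$, and $f$
has an inverse in $B$. The inverse has the value $1$ at $X=1$, so it
lies in $U_\delta$.

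\medskip
(b) $f$ is represented by a polynomial in $\OO_v[Z]$ with constant
term $1$, and $v(z_\xi)>0$.

\medskip
(c) Suppose that a zero $\alpha$ of $F$ has $v(\alpha-1)>\delta$. Then
$\alpha\in\OO_v$, and $v(\alpha-\xi)>\delta$ for all $\xi\in\mu_N$. So
the left hand side of \eqref{2.3} exceeds $N\delta$, a contradiction.
Therefore $\gamma/(1-\alpha)\in\OO_v$ for every zero $\alpha$. By
\eqref{2.2},
\[
\frac{F}{F(1)}=\prod_\alpha\Bigl(1+\frac{\gamma}{1-\alpha}\,Z\Bigr)
\in\OO_v[Z].
\]
Now \eqref{2.5} applies.
\hfill$\Box$

\section{A relation between the character values of a perfect
sequence}\label{c3}

\noindent
From now on $K>1$ is a power of an odd prime $p$, and
\[
\zeta:=e^{2\pi i/K},\qquad\pi:=1-\zeta.
\]
We suppose that $(a_j)$ is a perfect sequence over $\mu_K$ of length
$n=p^sm$ with $p\nmid m$ and $m>1$.

Every element of $\mu_K$ is congruent to $1$ modulo $\pi$. So
\eqref{1.1} gives $n\equiv0\bmod\pi$, and thus
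\begin{equation}\label{3.1}
s\geq1.
\end{equation}
Put $N:=p^s$. Let $C$ be a cyclic group of order $n$ with generator
$g$, and define
\[
h:=\sum_j a_j\,g^j,\qquad h^*:=\sum_j\overline{a_j}\,g^{-j}
\qquad\textup{in }\Z[\zeta][C].
\]
Then \eqref{1.1} says
\begin{equation}\label{3.2}
h\cdot h^*=n.
\end{equation}

Write $C=\langle X\rangle\times Q$, where $X$ has order $N$ and $Q$
has order $m$. For each prime $q\,|\,m$ choose a generator $Y_q$ of
the Sylow $q$-subgroup of $Q$, and put $\rho_q:=e^{2\pi i/q}$. For a
set $S$ of prime divisors of $m$, let $\chi_S$ be the character of $Q$
with
\[
\chi_S(Y_q)=\rho_q\quad\textup{for }q\in S,\qquad
\chi_S(Y_q)=1\quad\textup{for }q\notin S.
\]
Apply $\chi_S$ to $h$ and $h^*$, and keep $X$ as a variable. This
gives elements $h_S$ and $h_S^*$ of $R_N$. We represent them by
polynomials in $X$ of degree less than $N$. Their coefficients are
algebraic integers. By \eqref{3.2},
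\begin{equation}\label{3.3}
h_S\cdot h_S^*\equiv n\bmod(X^N-1),\qquad
h_S(\xi)\,\overline{h_S(\xi)}=n\quad\textup{for }\xi\in\mu_N.
\end{equation}
The polynomial $h_\emptyset$ plays a special role. We write
\[
x:=h_\emptyset=\sum_{j=0}^{N-1}x_jX^j\qquad\textup{with }
x_j\in\Z[\zeta].
\]

\begin{lemma}\label{t3.1}
(a) If $S\neq\emptyset$, the coefficients of $h_S/\pi$ and of
$h_S^*/\pi$ are algebraic integers.

(b) $x_j\equiv m\bmod\pi$ for all $j$. Every valuation $v$ over $p$
satisfies
\begin{equation}\label{3.4}
v(x_j)=0\quad\textup{for all }j,\qquad
v(x(\xi))=\frac{s}{2}\quad\textup{for all }\xi\in\mu_N.
\end{equation}
\end{lemma}

{\bf Proof:}
Each coefficient of $h_S$ or $h_S^*$ has the form
$\sum_{y\in Q}\lambda_y\chi_S(y)$ with $\lambda_y\in\mu_K$. Modulo
$\pi$ it is congruent to $\sum_{y\in Q}\chi_S(y)$. This sum is $0$ for
$S\neq\emptyset$ and $m$ for $S=\emptyset$. That proves (a), the
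congruence in (b), and $v(x_j)=0$. The value $x(\xi)$ lies in a field
generated by roots of unity of $p$-power order. So \eqref{3.3} and
(F2) give $2v(x(\xi))=v(n)=s$.
\hfill$\Box$

\bigskip

The next proposition is a variant of the result on alternating
products in \cite[section 3]{OA26}, and its proof follows the one
given there.

\begin{proposition}\label{t3.2}
Let $I$ be a nonempty set of prime divisors of $m$, and put
$M:=\max(K,N)\cdot\prod_{q\in I}q$. Suppose the following.
\begin{list}{}{}
\item[(i)] Every prime divisor of $m$ outside $I$ is self-conjugate
modulo $M$.
\item[(ii)] $h_S(\xi)/h_S(1)\equiv1\bmod v$ for all $S\subset I$, all
$\xi\in\mu_N$ and all valuations $v$ over $p$.
\end{list}
Then
\begin{equation}\label{3.5}
\prod_{S\subset I}\Bigl(\frac{h_S}{h_S(1)}\Bigr)^{(-1)^{|S|}}=1
\qquad\textup{in }R_N.
\end{equation}
\end{proposition}

{\bf Proof:}
By \eqref{3.3} all factors are units of $R_N$. Fix $\xi\in\mu_N$. We
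must show that
\[
\Delta:=\prod_{S\subset I}
\Bigl(\frac{h_S(\xi)}{h_S(1)}\Bigr)^{(-1)^{|S|}}
\]
is $1$. All values in this product lie in $\Q(\mu_M)$, and
\eqref{3.3} gives $\Delta\overline\Delta=1$. Let $v$ be a valuation
over a prime $\ell$. There are four cases.

\medskip
{\bf Case 1,} $\ell\nmid n$: The values $h_S(\xi)$ and $h_S(1)$ are
algebraic integers which divide $n$. So $v(\Delta)=0$.

\medskip
{\bf Case 2,} $\ell\,|\,m$ and $\ell\notin I$: By (i), (F3) and
\eqref{3.3}, all these values have the valuation $v(n)/2$. So
$v(\Delta)=0$.

\medskip
{\bf Case 3,} $\ell=p$: Hypothesis (ii) gives $\Delta\equiv1\bmod v$.

\medskip
{\bf Case 4,} $\ell=q\in I$: Let $q^e$ be the order of $Y_q$. As $C$
is cyclic, $v(n)=e$. Take $S\subset I-\{q\}$ and $\eta\in\{1,\xi\}$.
In $h$ and $h^*$ replace $X$ by $\eta$, and replace $Y_r$ by
$\chi_S(Y_r)$ for all primes $r\neq q$ dividing $m$. One obtains
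polynomials $F,G\in\OO_v[Y_q]$ with
\[
FG\equiv n\bmod(Y_q^{q^e}-1),\quad F(1)=h_S(\eta),\quad
F(\rho_q)=h_{S\cup\{q\}}(\eta).
\]
Lemma \ref{t2.1} (b) shows
$h_{S\cup\{q\}}(\eta)/h_S(\eta)\equiv1\bmod v$. Pairing the factors
for $S$ and $S\cup\{q\}$ in $\Delta$ gives $\Delta\equiv1\bmod v$.

\medskip
In all cases $v(\Delta)=0$. So $\Delta$ is an algebraic integer, and
by (F4) it is a root of unity. By (F1) and case 3, its order is a
power of $p$. By (F1) and case 4, its order is also a power of any
$q\in I$. As $I$ is not empty, $\Delta=1$.
\hfill$\Box$

\section{The main result in the cases (I) and (II)}\label{c4}

\noindent
We keep the perfect sequence and the notations of section \ref{c3},
suppose (I) or (II), and derive a contradiction. Define
\begin{equation}\label{4.1}
\delta:=\frac1N\Bigl(s-\frac{2}{\varphi(K)}\Bigr).
\end{equation}
Because of \eqref{3.1}, there are four possible pairs $(K,s)$:
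\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
(K,s)&N&\delta&1/\varphi(N)&(N-1)\delta&s/2\\ \hline
(3,1)&3&0&1/2&0&1/2\\
(3,2)&9&1/9&1/6&8/9&1\\
(5,1)&5&1/10&1/4&2/5&1/2\\
(9,1)&3&2/9&1/2&4/9&1/2
\end{array}
\]
In each row
\begin{equation}\label{4.2}
0\leq\delta<\frac{1}{\varphi(N)}\qquad\textup{and}\qquad
(N-1)\delta<\frac s2.
\end{equation}

The following lemma gives hypothesis (ii) of proposition \ref{t3.2}
for $S=\emptyset$.

\begin{lemma}\label{t4.1}
Let $v$ be a valuation over $p$. Then $x(\xi)/x(1)\equiv1\bmod v$ for
all $\xi\in\mu_N$.
\end{lemma}

{\bf Proof:}
If $s=1$, this follows from \eqref{3.3} and lemma \ref{t2.1} (b). So
let $(K,s)=(3,2)$. For $c\in\mu_3$ and $j\in\{0,1,2\}$ put
\[
u_{c,j}:=x_j+c\,x_{j+3}+c^2x_{j+6}\in\Z[\zeta].
\]
Then
\begin{align}
x(\xi)&=u_{c,0}+u_{c,1}\xi+u_{c,2}\xi^2
\qquad\textup{if }\xi^3=c,\label{4.3}\\
\sum_{c\in\mu_3}u_{c,j}&=3x_j.\label{4.4}
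\end{align}
Let $c\neq1$ and $\xi^3=c$. Then $\xi$ has order $9$, and
$1,\xi,\xi^2$ is a basis over $\Z[\zeta]$ of the ring of integers
$\Z[\xi]$. By \eqref{3.4} and (F2), $x(\xi)\in3\Z[\xi]$. So
\eqref{4.3} shows $u_{c,j}\in3\Z[\zeta]$ for $c\neq1$. By \eqref{4.4}
this holds for $c=1$, too. Define
\[
w_c:=\tfrac13(u_{c,0}+u_{c,1}+u_{c,2})\in\Z[\zeta]
\qquad\textup{for }c\in\mu_3.
\]
Every $\xi\in\mu_9$ is congruent to $1$ modulo $v$. So \eqref{4.3}
gives
\begin{equation}\label{4.5}
x(\xi)/3\equiv w_{\xi^3}\bmod v.
\end{equation}
By \eqref{3.4} the left hand side is a unit of $\OO_v$. Hence the
residue of each $w_c$ in $\Z[\zeta]/(\pi)=\Z/3\Z$ is $\pm1$. By
\eqref{4.4} and lemma \ref{t3.1} (b),
\[
\sum_{c\in\mu_3}w_c=x_0+x_1+x_2\equiv3m\equiv0\bmod\pi.
\]
Three signs have sum $0$ modulo $3$ only if they are equal. So the
three $w_c$ have the same nonzero residue, and \eqref{4.5} proves the
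claim.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t1.2} in the cases (I) and (II):}
Let $I$ be the set of all prime divisors of $m$. It is not empty, and
hypothesis (i) of proposition \ref{t3.2} is vacuous.

Let $v$ be any valuation over $p$. By \eqref{4.2}, the group
$U_\delta\subset R_N$ for $v$ is defined. Let $S\subset I$ be
nonempty. By lemma \ref{t3.1} (a) and \eqref{3.3}, the polynomials
$F=h_S/\pi$ and $G=h_S^*/\pi$ satisfy \eqref{2.1} with $c=n/\pi^2$.
Here $v(c)=s-2/\varphi(K)=N\delta$. Lemma \ref{t2.3} (c) gives
\begin{equation}\label{4.6}
\frac{h_S}{h_S(1)}\in U_\delta\qquad\textup{for }S\neq\emptyset.
\end{equation}
As $v$ was arbitrary, \eqref{4.6}, lemma \ref{t2.3} (b) and lemma
\ref{t4.1} together give hypothesis (ii) of proposition \ref{t3.2}.
So \eqref{3.5} holds, that is,
\[
\frac{x}{x(1)}=\prod_{\emptyset\neq S\subset I}
\Bigl(\frac{h_S}{h_S(1)}\Bigr)^{(-1)^{|S|+1}}\qquad\textup{in }R_N.
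\]

Now fix one valuation $v$ over $p$. By \eqref{4.6} and lemma
\ref{t2.3} (a), $x/x(1)$ lies in $U_\delta$. In its expansion in powers
of $X-1$, the coefficient of $(X-1)^{N-1}$ is $x_{N-1}/x(1)$. By
\eqref{3.4} this coefficient has the valuation $-s/2$. So \eqref{2.4}
requires
\[
-\frac s2\geq-(N-1)\delta.
\]
This contradicts \eqref{4.2}.
\hfill$\Box$

\bigskip
{\bf Proof of corollary \ref{t1.3}:}
The parts (a), (b) and (c) follow from the cases (I) and (II) and from
example \ref{t1.5} (i).

For (d), let $(a_0,\dots,a_{n-1})$ be a Barker sequence over $\mu_3$
with $3\,|\,n$. Read the indices modulo $n$, and let $0<t<n$. The sum
in \eqref{1.1} is the aperiodic sum for the shift $t$ plus the complex
conjugate of the one for the shift $n-t$. So its absolute value is at
most $2$.

Write its terms as $\zeta^{e_j}$ with $\zeta=e^{2\pi i/3}$. Their
product is $1$, so $3$ divides $\sum_je_j$. As $(\zeta-1)^2=-3\zeta$,
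\[
\sum_j\zeta^{e_j}\equiv n+(\zeta-1)\sum_je_j\equiv0\mod 3\Z[\zeta].
\]
A nonzero element of $3\Z[\zeta]$ has absolute value at least $3$. So
the sum vanishes, the sequence is perfect, and (a) applies.
\hfill$\Box$

\begin{remark}\label{t4.2}
The second inequality in \eqref{4.2} reads
\[
\Bigl(1-\frac1{p^s}\Bigr)\Bigl(s-\frac2{\varphi(K)}\Bigr)<\frac s2.
\]
For odd $K$ and $s\geq1$ it holds only for the four pairs in the
table. For example, the two sides are $4/7$ and $1/2$ for
$(K,s)=(7,1)$, and they are $52/27$ and $3/2$ for $(K,s)=(3,3)$. So
the proof above does not extend to further pairs.
\end{remark}

\section{The main result in case (III)}\label{c5}

\noindent
We keep the perfect sequence and the notations of section \ref{c3} and
suppose (III). By \eqref{3.1}, $s=1$ and $N=p$.

Take $I=\{q\}$ in proposition \ref{t3.2}. Then $M=Kq$, so hypothesis
(i) is the assumption in (III). Hypothesis (ii) follows from
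\eqref{3.3} and lemma \ref{t2.1} (b), applied with $\ell=p$ and $e=1$.
The relation \eqref{3.5} becomes
\begin{equation}\label{5.1}
h_{\{q\}}=\lambda\cdot x\qquad\textup{with}\qquad
\lambda:=\frac{h_{\{q\}}(1)}{x(1)}.
\end{equation}
By \eqref{3.3}, $\lambda\overline\lambda=1$.

Compare the constant coefficients in \eqref{5.1}. For every valuation
$v$ over $p$, lemma \ref{t3.1} shows that the one of $h_{\{q\}}$ has
positive valuation and that the one of $x$ has valuation $0$. So
$v(\lambda)>0$ for every such $v$. The map $z\mapsto v(\overline z)$
is also a valuation over $p$, so $v(\overline\lambda)>0$ as well. This
contradicts $\lambda\overline\lambda=1$ and completes the proof of
theorem \ref{t1.2}.
\hfill$\Box$

\end{document}
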